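# The exact law of a single current for arbitrary rates and initial conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prolhac obtained an explicit formula for the finite-time law of the current through one edge of a Markov chain, assuming that the chain is reversible, stationary and generic. We give a closed formula for all rates and all initial laws, and we prove his conjecture that the branch points lie in the closed left half-plane. We compute the constants left undetermined in his non-reversible formula. His conjecture on their signs holds for the top constant and fails for every other one. We also locate the zeros of the integrand for arbitrary initial laws and for non-hyperelliptic counting processes.

## 1. Setting and previous results

Let $M$ be a Markov generator on $\{1,\dots,\Omega\}$, $\Omega\ge3$. The entry $M_{kj}$ is the rate of $j\to k$, so $\mathbf 1^{\top}M=0$. Fix $S_{\rm out},S_{\rm in}\subset\{2,\dots,\Omega\}$. Let $Q_t$ be the number of jumps $1\to S_{\rm out}$ minus the number of jumps $S_{\rm in}\to1$ up to time $t$. The current through one edge is the case $S_{\rm in}=S_{\rm out}=\{2\}$. Put
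$$e=e_1,\qquad a=\sum_{k\in S_{\rm out}}M_{k1}e_k,\qquad b=\sum_{j\in S_{\rm in}}M_{1j}e_j .$$
Our only standing assumption is $a\ne0$ and $b\neq0$. For an initial law $\mu$,
$$\mathbb E\,g^{Q_t}=\mathbf 1^\top \exp(tM(g))\mu,\qquad M(g)=M+(g-1)ae^\top+(g^{-1}-1)eb^\top .$$
Write
$$P(\lambda,g)=\det(\lambda-M(g))=P_0(\lambda)+gP_+(\lambda)+g^{-1}P_-(\lambda),$$
$$\Delta=P_0^2-4P_+P_-,\qquad y=g\,\partial_gP=gP_+-g^{-1}P_- .$$
On the spectral curve $P=0$ we have $y^2=\Delta$. With right and left eigenvectors $\psi,\phi$ of $M(g)$ for the eigenvalue $\lambda$, set
$$\mathcal N_\mu=\frac{(\mathbf 1^\top\psi)(\phi^\top\mu)}{\phi^\top\psi},\qquad \mathcal M_\mu=\mathcal N_\mu\,\frac{\mathrm d\log g}{\mathrm d\lambda}.$$
Then $\mathbb P(Q_t=n)$ is a contour integral of $\mathrm e^{t\lambda}g^{-n}\mathcal M_\mu\,\mathrm d\lambda/2\pi i$ on the curve [1, 2].

When $M$ is irreducible, $\eta$ denotes its stationary law and $J$ the mean stationary current.

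### Best previous results

To my knowledge these are the two results of Prolhac [1]. Both assume $\mu=\eta$.

**Reversible case** ([1, Lemma 5 and Proposition 1], the main result there). Suppose the chain is reversible, $S_{\rm in}=S_{\rm out}$, and the rates are generic; in particular $\Delta$ has simple zeros. Then
$$\mathcal M_\eta=\frac{g-1}{g+1}\,\frac{P_+(0)}{P_+(\lambda)}\,\frac{\chi_\times(\lambda)}{\lambda^2\chi_\times'(0)},\tag{1}$$
where $\chi_\times$ is the characteristic polynomial of a modified generator $M_\times$. This gives the law of $Q_t$ as a real integral over the cuts of $\sqrt\Delta$.

**Non-reversible case** ([1, Proposition 2]). Under genericity assumptions (A1)–(A5), which require various special points of the curve to be distinct,
$$\mathrm d\log\mathcal M_\eta=c(\lambda)\frac{\mathrm d\lambda}{y}+\frac{2\,\mathrm dg}{g-1}-\frac{\mathrm dg}g-\frac{\mathrm dy}y-2\omega_o+\sum_x\omega_x,\qquad \omega_x=\frac{y+y(x)}{2y}\,\frac{\mathrm d\lambda}{\lambda-\lambda(x)}.\tag{2}$$
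Here $o$ is the point $(\lambda,g)=(0,1)$. The sum runs over $2\Omega-2$ points lying above the non-zero eigenvalues of $M_\times$ and of a second generator $M^{\rm R}_\times$. The polynomial $c(\lambda)=\sum_{\ell=1}^{\Omega-1}c_\ell\lambda^{\ell-1}$ is fixed implicitly by period conditions; a general formula is given only for $c_1$.

The following are left open in [1]:

- an algebraic expression for $\mathcal M_\eta$ without reversibility (§3.7);
- the numerical observation that all zeros of $\Delta$ have $\operatorname{Re}\lambda\le0$ (§2.2.1);
- the conjecture that every $c_\ell$ has the sign of $J$ (§3.7);
- the zeros of the integrand for general initial laws, and for non-hyperelliptic counting processes (§4).

### Related work and borrowed ideas

The rank-one relation between $M(g)$ and $M_\times$ is from [1]. Geometric dependence on the level $n$ is familiar for quasi-birth-and-death processes [3, 4]. For a single edge, Garilli [5] computes the Laplace transform of the time between records of $Q_t$ by renewal theory. The set $S$ below is of Schmidt–Spitzer type [6]. The determinants in Theorem 6 come from separation of variables [7, 8] and from the Hautus test in control theory [9].

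## 2. Results

For $s\neq0$ define
$$M_s=M+s^{-1}(se-a)(se-b)^\top,\qquad \chi_s(\lambda)=\det(\lambda-M_s).$$
Let $K$ be $M$ with its first row and column deleted, and let $d(\lambda)=\det(\lambda-K)$. Put
$$w=\mathbf 1^\top a,\qquad A=\operatorname{adj}(\lambda-M_w),\qquad \alpha=w\,e^\top A\mu,\qquad \beta=b^\top A\mu .$$
If $M$ is irreducible, put $v=b^\top\eta/\eta_1$, so that $J=\eta_1(w-v)$, and define
$$W=\eta_1\big[w\chi_w+v\chi_v+(w-v)^2d\big].$$
The two modified generators of [1] are $M_\times=M_w$ and $M_\times^{\rm R}=DM_v^\top D^{-1}$, where $D=\operatorname{diag}\eta$. Statements involving $\eta$ assume that $M$ is irreducible.

**Theorem 1 (the integrand).** For all rates and all $\mu$, at every point of the curve where $\lambda\, y\,\partial_\lambda P\neq0$,
$$\mathcal M_\mu=\frac{(1-g)(g\alpha-\beta)}{\lambda g y}.\tag{3}$$
For the stationary initial law,
$$\boxed{\ \mathcal M_\eta=\frac{(g-1)^2}{2g\lambda^2}\Big(J-\frac{W(\lambda)}{y}\Big)\ }\tag{4}$$
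and
$$W^2-J^2\Delta=4\eta_1^2wv\,\chi_w\chi_v .\tag{5}$$

To state the law of $Q_t$ we need a canonical set of cuts. Define
$$\Delta_\theta=P_0^2-4\cos^2\!\theta\;P_+P_-,\qquad S=\{\lambda\in\mathbb C:\Delta_\theta(\lambda)=0\text{ for some real }\theta\}.$$
The set $S$ contains all zeros of $\Delta$. Off $S$ we have $P_0\ne0$ and $4P_+P_-/P_0^2\notin[1,\infty)$. So, with the principal square root,
$$Y=P_0\sqrt{1-4P_+P_-/P_0^2},\qquad \xi_\pm=\frac{-2P_\pm}{P_0+Y}$$
are holomorphic on $\mathbb C\setminus S$.

Let $\rho=\max_j(-M_{jj})$. For $r>0$, let $\Lambda(r)$ be the largest real eigenvalue of $M(r)$. Put $\Lambda_{\min}=\inf_{r>0}\Lambda(r)$, so that $\Lambda_{\min}\le\Lambda(1)=0$.

**Theorem 2 (the cuts).** The set $S$ lies in the disc $|\lambda+\rho|\le\rho+\Lambda_{\min}$. In particular, every zero of $\Delta$ has $\operatorname{Re}\lambda\le\Lambda_{\min}\le0$.

If $M$ is irreducible and $P_+P_-\not\equiv0$, the bound is attained: $\Delta(\Lambda_{\min})=0$. In that case $\Lambda_{\min}<0$ if and only if $J\ne0$.

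**Theorem 3 (the law).** Let $L_n(\lambda)=\int_0^\infty \mathrm e^{-\lambda t}\,\mathbb P(Q_t=n)\,\mathrm dt$ for $\operatorname{Re}\lambda>0$.

(a) For all rates, all $\mu$ and $n\ge1$,
$$L_n=\frac{(1-\xi_+)(\alpha-\beta\xi_+)\,\xi_+^{n-1}}{\lambda Y},\qquad L_{-n}=\frac{(1-\xi_-)(\beta-\alpha\xi_-)\,\xi_-^{n-1}}{\lambda Y},$$
$$L_0=\frac1\lambda-\frac{\alpha(1-\xi_-)+\beta(1-\xi_+)}{\lambda Y}.$$
These expressions define holomorphic functions on $\mathbb C\setminus S$. For every $n\in\mathbb Z$ and any large circle,
$$\mathbb P(Q_t=n)=\frac1{2\pi i}\oint \mathrm e^{t\lambda}L_n(\lambda)\,\mathrm d\lambda .\tag{6}$$
For $\mu=\eta$ and $n\geq1$,
$$L_{\pm n}=\frac{(1-\xi_\pm)^2\,\xi_\pm^{n-1}}{2\lambda^2}\Big(\frac WY\pm J\Big).\tag{7}$$

(b) If $P_0$ and $P_+P_-$ are coprime, then for all $\mu$, $t\ge0$ and $n\in\mathbb Z$,
$$\mathbb P(Q_t=n)=\frac1\pi\int_0^\pi\sum_{\lambda:\,\Delta_\theta(\lambda)=0}\mathrm e^{t\lambda}\,\frac{(g-1)(g\alpha-\beta)}{\lambda\,g^{n+1}}\,\frac{P_0(\lambda)}{\Delta_\theta'(\lambda)}\,\mathrm d\theta,\qquad g=-\frac{\mathrm e^{i\theta}P_0(\lambda)}{2P_+(\lambda)\cos\theta}.\tag{8}$$
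If moreover $S\subset\mathbb R$ and $\Delta$ has simple zeros, then
$$\mathbb P(Q_t=n)=-\frac1\pi\int_S \mathrm e^{t\lambda}\operatorname{Im}L_n(\lambda+i0)\,\mathrm d\lambda.\tag{9}$$

The hypotheses of [1, Proposition 1] imply those of (9). Indeed, there $P_+=P_-$, so a common zero of $P_0$ and $P_+$ would be a double zero of $\Delta$. Also, $S$ is then the union of the spectra of the matrices $M(\mathrm e^{i\theta})$, which are similar to Hermitian matrices. That proposition is thus the reversible, stationary case of (9). A version of (8) without coprimality is given in (18).

**Corollary.** Let $\mu=\eta$, with no reversibility assumed. Then $Q_t$ and $-Q_t$ have the same law for all $t$ if and only if $\Lambda(r)=\Lambda(1/r)$ for all $r>0$.

Write $[\,\cdot\,]_+$ for the polynomial part of a Laurent expansion at $\lambda=\infty$.

**Theorem 4 (the constants).** The polynomial in (2) is
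$$c(\lambda)=\left[\frac{J\,(2W'\Delta-W\Delta')}{8\eta_1^2wv\,\chi_w\chi_v}\right]_+ .\tag{10}$$
Use (10) to define $c$ for every irreducible $M$. Then:

(a) $c_{\Omega-1}=\dfrac{J}{2\eta_1}\Big(1+\dfrac{b^\top a}{wv}\Big)$, which has the sign of $J$.

(b) For every $\Omega\ge3$ and $1\le\ell\le\Omega-2$, there is a non-empty open set of positive rates on which the single-edge current has $Jc_\ell<0$.

(c) Take the single-edge current with $\Omega=3$ and all rates equal to $1$, except $M_{31}=13$. Then (A1)–(A5) hold, $J=-4/15$ and $c_1=48/25$.

**Theorem 5 (zeros for any initial law).** The quotient
$$Z_\mu=(P_-\alpha^2+P_0\alpha\beta+P_+\beta^2)/\chi_w$$
is a polynomial of degree at most $2\Omega-2$. Suppose $\Delta P_+P_-$ does not vanish at $\lambda_0$. Then the orders of $\mathcal M_\mu$ at the two points above $\lambda_0$ add up to the multiplicity of $\lambda_0$ as a root of
$$\frac{\det(\lambda-M)}{\lambda}\cdot\frac{\chi_w}{\lambda}\cdot Z_\mu .$$
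If such a $\lambda_0\neq0$ is a root of $Z_\mu$ and $\alpha(\lambda_0)\ne0$, then $\mathcal M_\mu$ vanishes at $g=\beta(\lambda_0)/\alpha(\lambda_0)$. If instead $\alpha(\lambda_0)=0$, it vanishes at both points.

The first two factors give the zeros known from [1]. The factor $Z_\mu$ gives the missing ones.

Finally, let each jump $j\to k$ carry an arbitrary increment $\kappa_{kj}\in\mathbb Z$, so that $M(g)_{kj}=g^{\kappa_{kj}}M_{kj}$ with $\kappa_{jj}=0$. Define $P$ and $\mathcal N_\mu$ as before, and let $\mathcal C=\{P=0\}\subset\mathbb C\times\mathbb C^*$. A point of $\mathcal C$ is *smooth* if $\mathrm dP\ne0$ there. Let $B(g)$ be the matrix with rows $\mathbf 1^\top M(g)^k$, and $B_\mu(g)$ the matrix with rows $(M(g)^k\mu)^\top$, for $0\le k<\Omega$.

**Theorem 6 (zeros for any counting process).** Suppose that all points of $\mathcal C$ above $g_0\in\mathbb C^*$ are smooth. Near each such point $x$, choose $\psi,\phi$ holomorphic and non-zero. Then $\mathcal N_\mu\,\mathrm dg/g=\mathcal M_\mu\,\mathrm d\lambda$ has order $\operatorname{ord}_x(\mathbf 1^\top\psi)+\operatorname{ord}_x(\phi^\top\mu)$ at $x$, and
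$$\sum_x\operatorname{ord}_x(\mathbf 1^\top\psi)=\operatorname{ord}_{g_0}\det B,\qquad \sum_x\operatorname{ord}_x(\phi^\top\mu)=\operatorname{ord}_{g_0}\det B_\mu .$$
Infinite orders are allowed. The $\lambda$-coordinates of these zeros are the eigenvalues of $M(g_0)$ on $\ker B(g_0)$ and of $M(g_0)^\top$ on $\ker B_\mu(g_0)$, respectively.

For any fixed increments, the whole curve $\mathcal C$ is smooth for generic rates on the complete graph.

For $\mu=\eta$, all rows of $B$ and $B_\eta$ except the first vanish at $g=1$. Both determinants are therefore divisible by $(g-1)^{\Omega-1}$. These factors account for the trivial zeros of [1], and the two quotients give the non-trivial ones. Theorem 6 makes no claim about singular points or about points above $g=0,\infty$.

## 3. Proof of Theorem 1

### A quadratic identity for the pencil $M_s$

Regard $a,b$ as vectors indexed by $2,\dots,\Omega$, and write
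$$M=\begin{pmatrix}-\rho_1&(b_0+b)^\top\\ a_0+a&K\end{pmatrix},\qquad M_s=\begin{pmatrix}s-\rho_1&b_0^\top\\ a_0&K+ab^\top/s\end{pmatrix}.$$
With $R=(\lambda-K)^{-1}$, put
$$f=\lambda+\rho_1-b_0^\top Ra_0,\quad h=b^\top Ra,\quad p=b_0^\top Ra,\quad q=b^\top Ra_0 ,$$
and let $\sigma=f+h$ and $m=fh+pq$. The Schur complement formula for $\lambda-M(g)$ gives
$$P_0=d(f-h),\qquad P_+=-dp,\qquad P_-=-dq,\qquad \Delta=d^2(\sigma^2-4m).$$
In particular, $P_0$ is monic of degree $\Omega$ and $\deg P_\pm\le\Omega-2$.

The matrix $\lambda-K-ab^\top/s$ has determinant $d(1-h/s)$ and inverse $R+Rab^\top R/(s-h)$. A second Schur complement gives
$$s\chi_s=d\,(s-h)\Big(f-s-\frac{pq}{s-h}\Big)=-d\,(s^2-\sigma s+m).\tag{11}$$
The discriminant of this quadratic in $s$ is again $\Delta$. For either square root $y$ of $\Delta$, its roots are $z_\pm=(\sigma\pm y/d)/2$.

By (11), $W=\eta_1d\,[\sigma(w+v)-2wv-2m]$. Expanding with $z_+z_-=m$ shows that
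$$W\mp Jy=-2\eta_1d\,(w-z_\pm)(v-z_\mp).\tag{12}$$
Multiplying these two identities and using (11) proves (5).

### General initial law

Put $u=g^{-1}e-a/w$ and $\tilde u=wg\,e-b$. Direct expansion gives $M(g)=M_w-u\tilde u^\top$ and $\mathbf 1^\top M_w=0$. Hence $P=\chi_w+\tilde u^\top Au$, that is,
$$P_0=\chi_w+w\,e^\top Ae+w^{-1}b^\top Aa,\qquad P_+=-e^\top Aa,\qquad P_-=-b^\top Ae.\tag{13}$$
With $G=(\lambda-M_w)^{-1}$, the Sherman–Morrison formula reads
$$(\lambda-M(g))^{-1}=G-Gu\,\tilde u^\top A/P .$$
We have $\mathbf 1^\top G=\mathbf 1^\top/\lambda$, $\ \mathbf 1^\top u=g^{-1}-1$ and $\tilde u^\top A\mu=g\alpha-\beta$. So $N(\lambda,g):=\mathbf 1^\top\operatorname{adj}(\lambda-M(g))\mu$ satisfies
$$\lambda N=P+(1-g^{-1})(g\alpha-\beta).\tag{14}$$

At a simple eigenvalue, the eigenprojection is $\operatorname{adj}(\lambda-M(g))/\partial_\lambda P$, so $\mathcal N_\mu=N/\partial_\lambda P$. On the curve, $\mathrm d\log g/\mathrm d\lambda=-\partial_\lambda P/y$. Hence $\mathcal M_\mu=-N/y$, and (14) gives (3).

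### Stationary initial law

Let $\mu=\eta$. Since $M_w\eta=J(e-a/w)$, we have
$$\lambda A\eta=\chi_w\eta+JA(e-a/w).$$
Multiply on the left by $we^\top$, and separately by $(we-b)^\top$. Using (13) and $e^\top Ae=d(1-h/w)$, we get
$$\lambda\alpha=\eta_1w\chi_w+J\big(d(w-h)+P_+\big),\qquad \lambda(\alpha-\beta)=J\,P(\lambda,1).$$
By (11), $w\chi_w-v\chi_v=d(w-v)(\sigma-w-v)$. Thus $W=2\eta_1w\chi_w+Jd(2w-\sigma)$, and so
$$2\lambda\alpha=W+J(P_0+2P_+),\qquad 2\lambda\beta=W-J(P_0+2P_-).\tag{15}$$
It follows that
$$2\lambda(g\alpha-\beta)=(g-1)(W-Jy)+J(g+1)P.$$
Substituting this into (3) at $P=0$ proves (4). ∎

To recover (1), note that in the reversible case $J=0$, $W=2\eta_1w\chi_w$ and $y=(g-g^{-1})P_+$. Also $A(0)=\chi_w'(0)\,\eta\mathbf 1^\top$, so (13) gives $P_+(0)=-\eta_1w\chi_w'(0)$.

## 4. Proof of Theorem 2

Fix $r>0$. The matrix $M(r)+\rho$ is non-negative, with spectral radius $\Lambda(r)+\rho$. For $|g|=r$ it is the entrywise modulus of $M(g)+\rho$. Hence $P(\lambda,g)\neq0$ whenever $|g|=r$ and $\lambda$ lies in the connected set
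$$U_r=\{\lambda:|\lambda+\rho|>\rho+\Lambda(r)\}.$$
By the argument principle, the number of zeros of $gP=P_+g^2+P_0g+P_-$ in $|g|<r$ is constant for $\lambda\in U_r$. By Rouché's theorem at large $\lambda$, this number is $1$.

Suppose $\lambda\in U_r$ and $\Delta_\theta(\lambda)=0$. If $P_+(\lambda)=0$, then $P_0(\lambda)=0$ and $gP$ is constant in $g$, a contradiction. Otherwise the two roots satisfy $(g_1+g_2)^2=4\cos^2\!\theta\,g_1g_2$, that is,
$$(g_1-\mathrm e^{2i\theta}g_2)(g_1-\mathrm e^{-2i\theta}g_2)=0.$$
Then $|g_1|=|g_2|$, so the number of zeros in $|g|<r$ is $0$ or $2$, again a contradiction. Thus $S\cap U_r=\emptyset$ for every $r$, which proves the inclusion.

Now let $M$ be irreducible and $P_+P_-\not\equiv0$. As $r\to0$ or $r\to\infty$, some coefficient of the monic polynomial $P(\cdot,r)$ diverges. All its roots lie outside $U_r$, so $\Lambda(r)\to\infty$. Hence $\Lambda$ attains its minimum.

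By Perron–Frobenius, $\Lambda(r)$ is a simple eigenvalue, so it is analytic in $r$. At any critical point of $\Lambda$, differentiating $P(\Lambda(r),r)=0$ gives $y=0$, hence $\Delta(\Lambda(r))=0$. In particular $\Delta(\Lambda_{\min})=0$.

Finally, $\Lambda'(1)=\mathbf 1^\top M'(1)\eta=J$. If $J\neq0$, then $\Lambda_{\min}<\Lambda(1)=0$. If $J=0$, then $r=1$ is critical, so $0\in S$, and the inclusion forces $\Lambda_{\min}=0$. ∎

## 5. Proof of Theorem 3 and the Corollary

**Part (a).** Let $\lambda\notin S$. Then $\operatorname{Re}(Y/P_0)>0$, so $\xi_+\xi_-=(P_0-Y)/(P_0+Y)$ has modulus less than $1$. Moreover,
$$P=\tfrac12(P_0+Y)(1-g\xi_+)(1-g^{-1}\xi_-),\qquad \tfrac12(P_0+Y)(1-\xi_+\xi_-)=Y.$$
In the annulus $|\xi_-|<|g|<|\xi_+|^{-1}$ we therefore have
$$\frac1P=\sum_{n\in\mathbb Z}k_ng^n,\qquad k_{\pm n}=\frac{\xi_\pm^n}Y\quad(n\ge0).$$

Let $\tilde L_n(\lambda)$ be the coefficient of $g^n$ in the expansion of $N/P$ in this annulus. Since $N$ is a polynomial in $\lambda,g,g^{-1}$, the function $\tilde L_n$ is holomorphic off $S$. By (14),
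$$\lambda \tilde L_n=\delta_{n0}+\alpha k_{n-1}-(\alpha+\beta)k_n+\beta k_{n+1}.\tag{16}$$
These are the three expressions in (a).

For large $|\lambda|$ the annulus contains the unit circle, because $\xi_\pm\to0$. For $|g|=1$, the function $N/P=\mathbf 1^\top(\lambda-M(g))^{-1}\mu$ is the Laplace transform of $\mathbb E\,g^{Q_t}$. Taking Fourier coefficients gives $L_n=\tilde L_n$ for large positive $\lambda$. By Theorem 2 and analyticity, the equality holds for all $\operatorname{Re}\lambda>0$.

Formula (6) follows by taking Fourier coefficients on $|g|=1$ in
$$\exp(tM(g))=\frac1{2\pi i}\oint \mathrm e^{t\lambda}(\lambda-M(g))^{-1}\mathrm d\lambda.$$

For (7), the relations $2P_\pm=-\xi_\pm(P_0+Y)$ and $2P_\mp\xi_\pm=Y-P_0$ give
$$P_0+2P_\pm+\xi_\pm(P_0+2P_\mp)=Y(1-\xi_\pm).$$
Combining this with (15) yields
$$2\lambda(\alpha-\beta\xi_+)=(1-\xi_+)(W+JY),\qquad 2\lambda(\beta-\alpha\xi_-)=(1-\xi_-)(W-JY),$$
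which proves (7).

**Part (b).** At first assume only that $P_+P_-\not\equiv0$. Let $\lambda\notin S$ with $P_+(\lambda)P_-(\lambda)\ne0$. The circle $|g|^2=|P_-/P_+|=|\xi_-/\xi_+|$ lies in the annulus. Computing the Laurent coefficient on this circle gives
$$L_n(\lambda)=\frac1{2\pi}\int_0^\pi H_n(\lambda,\theta)\,\mathrm d\theta,\qquad H_n=\sum_{g:\ g^2=\mathrm e^{2i\theta}P_-/P_+}g^{-n}\frac{N(\lambda,g)}{P(\lambda,g)}.\tag{17}$$
For these two values $\pm g$ we have $P(\lambda,g)P(\lambda,-g)=\Delta_\theta(\lambda)$. So $H_n$ is rational in $\lambda$, with poles only at zeros of $\Delta_\theta P_+P_-$.

Add to the contour in (6) a small clockwise circle around each zero of $P_+P_-$ outside $S$. The integral is unchanged, since $L_n$ is holomorphic there. Any zero of $P_+P_-$ inside $S$ is a zero of $P_0$, hence of every $\Delta_\theta$. Now insert (17) and apply Fubini's theorem and the residue theorem:
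$$\mathbb P(Q_t=n)=\frac1{2\pi}\int_0^\pi\sum_{\lambda:\,\Delta_\theta(\lambda)=0}\operatorname{Res}_\lambda\big(\mathrm e^{t\lambda}H_n\big)\,\mathrm d\theta.\tag{18}$$
The integrand is continuous in $\theta$, because it is an integral over a fixed contour. (In the excluded case $P_+P_-\equiv0$, we have $Y=P_0$, and (6) is a finite sum of residues.)

Now assume coprimality. The roots of $\Delta_\theta$ are the solutions of $P_0^2/(4P_+P_-)=\cos^2\theta$. A non-constant rational function has finitely many critical values. Hence, for all but finitely many $\theta$, these roots are simple and satisfy $\lambda P_0P_+P_-\neq0$.

At such a root, the value $g$ in (8) satisfies
$$g^2=\mathrm e^{2i\theta}P_-/P_+,\qquad P(\lambda,g)=0,\qquad P(\lambda,-g)=2P_0.$$
The residue is therefore $2\,\mathrm e^{t\lambda}g^{-n}NP_0/\Delta_\theta'$. With (14), this gives (8).

For (9), note that $|\xi_+\xi_-|<1$, while $\xi_+/\xi_-=P_+/P_-$ is bounded away from $0$ and $\infty$ near $S$. So $\xi_\pm$ are bounded and $L_n=O(|\Delta|^{-1/2})$ near $S$. The set $S\subset\mathbb R$ is a finite union of intervals, and this bound is integrable because $\Delta$ has simple zeros. We may therefore collapse the contour in (6) onto $S$. The symmetry $L_n(\bar\lambda)=\overline{L_n(\lambda)}$ gives (9). ∎

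**Proof of the Corollary.** Since $\Lambda(r)=\lim_{t\to\infty} t^{-1}\log\mathbb E\,r^{Q_t}$, symmetry of the law implies $\Lambda(r)=\Lambda(1/r)$.

Conversely, that identity gives $J=\Lambda'(1)=0$. Subtracting $P(\Lambda(r),1/r)=0$ from $P(\Lambda(r),r)=0$ gives
$$(r-r^{-1})\,(P_+-P_-)(\Lambda(r))=0.$$
If $\Lambda$ is non-constant, then $P_+=P_-$. If $\Lambda$ is constant, the eigenvalues of $M(r)$ are bounded uniformly in $r$, so $P_+=P_-=0$. In both cases $\xi_+=\xi_-$, and (7) gives $L_n=L_{-n}$. ∎

## 6. Proof of Theorem 4

Substituting (4) into (2) gives
$$\mathrm d\log(W-Jy)-2\,\frac{\mathrm d\lambda}\lambda=c\,\frac{\mathrm d\lambda}y-2\omega_o+\sum_x\omega_x .$$
Since $\Delta$ has simple zeros, each side is uniquely of the form $(R_1+R_2/y)\,\mathrm d\lambda$ with $R_1,R_2$ rational in $\lambda$. On the right, $R_2=c+O(1/\lambda)$. On the left, $y'=\Delta'/(2y)$ gives
$$R_2=\frac y2\,\partial_\lambda\log\frac{W-Jy}{W+Jy}=\frac{J(2W'\Delta-W\Delta')}{2(W^2-J^2\Delta)} .$$
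With (5), this proves (10).

The second equality in the last display needs no genericity. Take $y=Y$ near $\infty$ and use (12). Then (10) becomes
$$c=\frac{w-v}2\left[Y\left(\frac{z_+'}{(z_+-w)(z_+-v)}-\frac{z_-'}{(w-z_-)(v-z_-)}\right)\right]_+ .\tag{19}$$

**(a)** At infinity, $Y\sim\lambda^\Omega$, $\ z_+=\lambda+O(1)$, and $z_-=m/z_+=b^\top a/\lambda+O(\lambda^{-2})$. The coefficient of $\lambda^{\Omega-2}$ in (19) is therefore $\frac{w-v}2\big(1+\frac{b^\top a}{wv}\big)$.

**(b)** Fix $0<v<w<1$ and $\varepsilon>0$. With $j,j'$ ranging over distinct states $\ge3$, take these rates:

| jump | rate |
|---|---|
| $1\to2$ | $w$ |
| $1\to j$ | $(1-w)/(\Omega-2)$ |
| $2\to1$ | $\varepsilon v$ |
| $2\to j$ and $j\to1$ | $\varepsilon(1-v)/(\Omega-2)$ |
| $j\to2$ | $\varepsilon(1-w)/(\Omega-2)$ |
| $j\to j'$ | $\varepsilon$ |

For $\varepsilon=1$, every state has equal total incoming and outgoing rate. So for general $\varepsilon$ we have $\eta\propto(\varepsilon,1,\dots,1)$. Thus $w,v$ agree with their definitions in Section 2, and $J>0$.

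The polynomials $W/\eta_1$, $\Delta$, $\chi_w$, $\chi_v$ depend polynomially on $\varepsilon$, and the last two are monic. Since $J/\eta_1=w-v$, formula (10) shows that $c$ is polynomial in $\varepsilon$.

The passage from (10) to (19) is an algebraic identity in $M,w,v$, so it also holds at $\varepsilon=0$. There $d=\lambda^{\Omega-1}$, $f=\lambda+1$ and $h=p=q=0$. Hence $z_+=\lambda+1$, $z_-=0$ and $Y=\lambda^{\Omega-1}(\lambda+1)$, which gives
$$c\big|_{\varepsilon=0}=\frac12\left[\lambda^{\Omega-1}\Big(\frac w{\lambda+1-w}-\frac v{\lambda+1-v}\Big)\right]_+ .$$
Expanding the geometric series,
$$\lim_{\varepsilon\to0}c_\ell=\tfrac12\big(F(w)-F(v)\big),\qquad F(s)=s(s-1)^{\Omega-1-\ell}.$$
For $\ell\le\Omega-2$, the non-constant polynomial $F$ vanishes at $0$ and $1$. It is therefore strictly decreasing on some subinterval of $(0,1)$. Choosing $v<w$ in that subinterval and $\varepsilon$ small gives $c_\ell<0<J$. Both $c_\ell$ and $J$ are continuous in the positive rates, so these inequalities hold on an open set.

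**(c)** Here $\eta=(1,5,9)/15$, $w=1$, $v=5$ and $J=-4/15$. One computes
$$P_0=\lambda^3+18\lambda^2+45\lambda+14,\qquad P_+=-1,\qquad P_-=-13,\qquad d=\lambda^2+4\lambda+3,$$
$$\chi_w=\lambda(\lambda^2+16\lambda+27),\qquad 5\chi_v=\lambda(5\lambda^2+64\lambda+119),$$
$$W/\eta_1=6(\lambda^3+16\lambda^2+35\lambda+8).$$
Then (10) reads
$$c=\left[\frac{-96(\lambda^7+28\lambda^6+\cdots)}{40(\lambda^6+\frac{144}5\lambda^5+\cdots)}\right]_+=-\frac{12}5\lambda+\frac{48}{25}.$$

It remains to check the genericity assumptions. Since $P_\pm$ are non-zero constants, $g$ is finite and non-zero above every finite $\lambda$. The finite special points of [1, Table 4] lie above the following values of $\lambda$:

- the non-zero eigenvalues $-3,-15$ of $M$;
- the two roots of $P_0'$, which generate $\mathbb Q(\sqrt{21})$;
- the two non-zero roots of $\chi_w$, which generate $\mathbb Q(\sqrt{37})$;
- the two non-zero roots of $\chi_v$, which generate $\mathbb Q(\sqrt{429})$;
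- the roots of $\Delta$, at which $P_0=\pm2\sqrt{13}$.

The three quadratic fields are distinct, and none contains $\sqrt{13}$. So the five sets are disjoint. As $\Delta'=2P_0P_0'$, the roots of $\Delta$ are simple.

Finally, $P_0=-42\lambda-76$ at the roots of $P_0'$. So the critical values of $P_0$ are irrational elements of $\mathbb Q(\sqrt{21})$, and they differ from its values at the roots of $\chi_w\chi_v$. Hence no non-trivial zero lies above a branch value of $g$. This verifies (A1)–(A5). ∎

## 7. Proofs of Theorems 5 and 6

**Theorem 5.** Write $A_{ea}=e^\top Aa$, and similarly for other pairs of vectors. By (13),
$$P_-\alpha^2+P_0\alpha\beta+P_+\beta^2=\chi_w\alpha\beta+w\alpha\,(A_{ee}A_{b\mu}-A_{be}A_{e\mu})+\beta\,(A_{ba}A_{e\mu}-A_{ea}A_{b\mu}).$$
By Cauchy–Binet, each bracket is a linear combination of $2\times2$ minors of $A$. By Jacobi's identity for minors of an adjugate, each such minor is divisible by $\chi_w$. So $Z_\mu$ is a polynomial. The degree bound follows from $\deg\alpha,\deg\beta\le\Omega-1$.

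The two points $(\lambda,g_1),(\lambda,g_2)$ above $\lambda$ satisfy $g_1+g_2=-P_0/P_+$ and $g_1g_2=P_-/P_+$. They have opposite values of $y$. So (3) gives
$$\mathcal M_\mu(\lambda,g_1)\,\mathcal M_\mu(\lambda,g_2)=-\frac{\det(\lambda-M)\,\chi_w\,Z_\mu}{\lambda^2\,\Delta\,P_+P_-}.$$
Where $\Delta P_+P_-\ne0$, the function $\lambda$ is a local coordinate at both points, and $\mathcal M_\mu=-N/y$ is holomorphic there. This gives the multiplicities.

Let $\lambda_0\ne0$ be a root of $Z_\mu$ in this region. If $\alpha(\lambda_0)\ne0$, then $g=\beta/\alpha$ solves $P_+g^2+P_0g+P_-=0$, and (3) vanishes there. If $\alpha(\lambda_0)=0$, then $P_+\beta^2=0$ at $\lambda_0$. So $\beta(\lambda_0)=0$, and (3) vanishes at both points. ∎

**Theorem 6.** As in Section 3, with $N=\mathbf 1^\top\operatorname{adj}(\lambda-M(g))\mu$,
$$\mathcal N_\mu\frac{\mathrm dg}g=N\,\frac{\mathrm dg}{g\,\partial_\lambda P}=-N\,\frac{\mathrm d\lambda}{g\,\partial_gP}.$$
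At a smooth point, the form multiplying $N$ is holomorphic and non-zero. By Jacobi's formula for the derivative of a determinant, $\mathrm dP\neq0$ forces the adjugate to be non-zero. So $\lambda-M(g)$ has rank $\Omega-1$ on $\mathcal C$ near $x$, and its adjugate is a unit times $\psi\phi^\top$. This proves the statement on the order at $x$.

*The sums of orders.* Let $\mathcal O$ be the ring of holomorphic germs at $g_0$, and $\mathcal O_x$ the local ring of $\mathcal C$ at $x$. Since $P$ is monic in $\lambda$, Weierstrass preparation and division give $\mathcal O[\lambda]/(P)=\bigoplus_x\mathcal O_x$.

Let $E=\mathcal O^\Omega$ be the module of row vectors, with $\lambda$ acting by right multiplication by $M(g)$. It is the cokernel of $\lambda-M(g)$ on $\mathcal O[\lambda]^\Omega$. By Cayley–Hamilton it is annihilated by $P$. Hence
$$E\cong\bigoplus_x\mathcal O_x^\Omega\big/\mathcal O_x^\Omega(\lambda-M(g))\cong\bigoplus_x\mathcal O_x .$$
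The last map is right multiplication by $\psi$. It is an isomorphism because $\lambda-M(g)$ has constant rank $\Omega-1$ near $x$.

Now divide $E$ by the submodule generated by $\mathbf 1^\top$. By the isomorphism above, the quotient has dimension $\sum_x\operatorname{ord}_x(\mathbf 1^\top\psi)$. By Cayley–Hamilton, this submodule is the $\mathcal O$-span of the rows of $B(g)$. The Smith normal form then shows that the same dimension equals $\operatorname{ord}_{g_0}\det B$.

*The coordinates.* The space $\ker B(g_0)$ is the largest $M(g_0)$-invariant subspace of $\ker\mathbf 1^\top$. The eigenvectors it contains are exactly those with $\mathbf 1^\top\psi=0$.

Replacing $(M(g),\mathbf 1)$ by $(M(g)^\top,\mu)$ gives both statements for $B_\mu$.

*Generic smoothness.* For a complex matrix $X$, put $X(g)_{kj}=g^{\kappa_{kj}}X_{kj}$. The map $(X,\lambda,g)\mapsto\lambda-X(g)$ is a submersion. By parametric transversality, for almost every $X$ the map $(\lambda,g)\mapsto\lambda-X(g)$ is transverse to each stratum of matrices of fixed rank. It then misses the matrices of corank at least $2$, which have complex codimension $4$. It also meets $\{\det=0\}$ transversally, so the curve is smooth.

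The set of $X$ with a singular curve thus has measure zero. It is constructible by Chevalley's theorem, so its Zariski closure $\mathcal Z$ is a proper subvariety. The set $\mathcal Z$ is invariant under diagonal conjugation and under adding scalar matrices.

By Perron–Frobenius, these two operations produce every real matrix with positive off-diagonal entries from a generator with positive rates. Such matrices are Zariski dense. Hence $\mathcal Z$ does not contain all generators, and it meets the space of generators in a proper algebraic subset. ∎
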